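\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage{hyperref}

\newcommand{\Bim}{\operatorname{Bim}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\kod}{\varkappa}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Jordan property without minimal models]{Jordan property for bimeromorphic selfmaps of K\"ahler manifolds without minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

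\begin{document}

\begin{abstract}
We give a short proof, independent of the Minimal Model Program, that a compact K\"ahler variety of non-negative Kodaira dimension has a Jordan group of bimeromorphic selfmaps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Finite subgroups of a large transformation group often resemble finite groups of matrices, in the following sense.

\begin{definition}[{\cite[Definition~2.1]{Popov}}]
A group is \emph{Jordan} if each of its finite subgroups has a normal abelian subgroup whose index is bounded by a number depending only on the ambient group.
\end{definition}

Examples include the groups of birational selfmaps of non-uniruled algebraic varieties~\cite{PS-Bir} and the automorphism groups of normal compact K\"ahler varieties~\cite{Kim}. For the group $\Bim(X)$ of bimeromorphic selfmaps of a K\"ahler threefold, Yu.\,Prokhorov and C.\,Shramov obtained the following result.

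\begin{theorem}[{\cite[Theorem~1.3]{PS}}]
\label{theorem:PS}
If a compact K\"ahler variety $X$ of dimension~$3$ has Kodaira dimension $\kod(X)\ge 0$ and positive irregularity, then $\Bim(X)$ is Jordan.
\end{theorem}

Their proof is a case-by-case study of the Albanese map of a minimal model. A.\,Golota~\cite{Golota} found a shorter argument, which covers all non-uniruled K\"ahler threefolds, and more generally all compact K\"ahler varieties that have a quasi-minimal model. He extends a theorem of Fujiki on pseudoautomorphisms to singular varieties, and thereby reduces the problem to~\cite{Kim}. Both proofs rest on a deep theorem of H\"oring and Peternell~\cite{HP}, the existence of minimal models of K\"ahler threefolds. Prokhorov and Shramov expected that the Minimal Model Program can be avoided, and that the dimension should play no role. We give such a proof.

\begin{theorem}
\label{theorem:main}
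If $X$ is a compact K\"ahler manifold whose canonical bundle $K_X$ is pseudoeffective, then $\Bim(X)$ is Jordan.
\end{theorem}

This implies Theorem~\ref{theorem:PS}, with no assumption on the dimension or the irregularity. By~\cite[Theorem~1.1]{Ou}, which we do not use, the hypothesis of Theorem~\ref{theorem:main} means exactly that $X$ is not uniruled. The K\"ahler Minimal Model Program has recently been developed in higher dimensions (see \cite{HX}, \cite{HW}, \cite{HL}), and wherever it provides a quasi-minimal model, Theorem~\ref{theorem:main} also follows from~\cite[Theorem~5.2]{Golota}. So the point of this paper is the proof. It works on an arbitrary smooth K\"ahler model and has no division into cases. It needs neither minimal models, nor the classification of surfaces, nor any theorem on automorphism groups of K\"ahler varieties.

Section~\ref{section:prelim} lists the standard facts on which we rely.
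In Section~\ref{section:divisors} we show that only finitely many divisors are contracted by elements of $\Bim(X)$. Instead of contracting these divisors we remove them, and prove that the maps acting trivially on the second cohomology of the complement have bounded degree.
In Section~\ref{section:measure} we recall the construction of a $\Bim(X)$-invariant measure.
In Section~\ref{section:bounded} we show that a measure preserving group of bounded degree acts on a finite-dimensional space of functions on which all its finite subgroups act faithfully.
Section~\ref{section:proof} then deduces both theorems from the classical results of Jordan and Minkowski.

Several ideas are borrowed. Minkowski's theorem is used as in \cite{PS-Bir}, \cite{PS} and~\cite{Golota}. Lemma~\ref{lemma:mult} is a quantitative form of the known fact that contracted divisors lie in the negative part of the divisorial Zariski decomposition~\cite{Boucksom} of~$K_X$, cf.~\cite[Proposition~4.2]{Golota}. The measure is essentially Tsuji's~\cite{Tsuji} version of the one of Narasimhan and Simha~\cite{NS}; see also~\cite[\S3.1]{FT}. The principle that a cohomological bound on selfmaps gives compactness is due to Fujiki~\cite{Fujiki} and Lieberman~\cite{Lieberman}, who use cycle spaces where we use a Sobolev space. Section~\ref{section:bounded} follows a classical pattern from the theory of compact transformation groups: small subgroups are excluded by averaging (cf.~\cite{Newman},~\cite{Bochner}), and then the Peter--Weyl theorem is applied (cf.~\cite{vN}).

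\section{Preliminaries}
\label{section:prelim}

This section fixes the notation and states the results to be quoted. Manifolds are connected, and varieties are irreducible and reduced. Until Section~\ref{section:proof}, we denote by $X$ a compact K\"ahler manifold of dimension $n\ge 1$ with K\"ahler form~$\omega$, distance~$\dist$, volume form~$dV$ and Laplacian~$\Delta\le 0$.

\subsection*{Groups}

\begin{theorem}[{Jordan \cite[Theorem~36.13]{CR}; Minkowski \cite[Theorem~1]{Serre}}]
\label{theorem:JM}
For every~$m$, the group $\GL_m(\CC)$ is Jordan, and the finite subgroups of $\GL_m(\QQ)$ have bounded order.
\end{theorem}

\begin{lemma}[Peter--Weyl]
\label{lemma:PW}
Let a group act unitarily on a Hilbert space, and let $f$ be a vector with relatively compact orbit. Then there are finite-dimensional invariant subspaces arbitrarily close to~$f$.
\end{lemma}

\begin{proof}
In the closed span $H$ of the orbit of $f$, all orbits are relatively compact. So the closure of the group in the strong operator topology of $H$ is a compact group. A unitary representation of a compact group is a Hilbert sum of finite-dimensional ones~\cite[\S5.1]{Folland}.
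\end{proof}

\subsection*{Bimeromorphic maps}
Each $g\in\Bim(X)$ has a \emph{resolution}: a compact complex manifold~$Y$ with bimeromorphic morphisms $p,q\colon Y\to X$ such that $q=g\circ p$. The Jacobians of $p$ and $q$ define effective divisors $R_p$ and $R_q$, whose supports are the exceptional sets $\Exc(p)$ and $\Exc(q)$, and
\begin{equation}
\label{eq:ramification}
p^*K_X+R_p=K_Y=q^*K_X+R_q.
\end{equation}
A prime divisor on $X$ is \emph{contracted} by $g$ if its image has codimension at least~$2$, that is, if its strict transform under $p$ is $q$-exceptional. Since $g$ is an isomorphism between dense Zariski open subsets, it acts on functions defined almost everywhere and on absolutely continuous measures. We set
\[
g^*\omega=p_*q^*\omega,\qquad
\deg g=\int_X g^*\omega\wedge\omega^{n-1}=\int_Y q^*\omega\wedge p^*\omega^{n-1}.
\]
The closed positive current $g^*\omega$ is the usual smooth pull-back of $\omega$ outside $p(\Exc(p))$, a set of codimension at least~$2$.

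Braces denote cohomology classes. We need three standard topological facts, with coefficients in $\QQ$ or~$\RR$.
\begin{itemize}
\item[(T1)] Removing a closed analytic subset of codimension at least $2$ from a complex manifold does not change~$H^2$.
\item[(T2)] If $U\subset X$ is the complement of prime divisors $D_1,\ldots,D_s$, then $H^2(U)$ is finite-dimensional, and the classes $\{D_i\}$ span the kernel of $H^2(X)\to H^2(U)$.
\item[(T3)] The classes of the $q$-exceptional prime divisors form a basis of $H^2(Y)/q^*H^2(X)$.
\end{itemize}

\subsection*{Currents}
A reference for this paragraph is \cite[Chapter~III, \S\S2,~8]{Demailly}. Let $T$ be a closed positive $(1,1)$-current, and let $D$ be a prime divisor with current of integration~$[D]$. We write $\mult_D T\ge 0$ for the generic Lelong number of $T$ along~$D$. It is additive in~$T$, extends the usual multiplicity of divisors, and vanishes if $T$ is smooth near some point of~$D$. By Siu's theorems, on a compact manifold only finitely many $D$ satisfy $\mult_DT\ge 1$, and $T\ge\sum(\mult_{D_i}T)[D_i]$ for any distinct prime divisors~$D_i$. Closed positive $(1,1)$-currents can be pushed forward and pulled back by a bimeromorphic morphism $q\colon Y\to X$, compatibly with their classes. If $S$ is such a current on~$Y$, then by the support theorem $S-q^*q_*S$ is a real linear combination of $q$-exceptional prime divisors.

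The bundle $K_X$ is \emph{pseudoeffective} if it has a singular Hermitian metric with plurisubharmonic weights. Equivalently, $X$ carries a measure whose density in every holomorphic chart is~$e^\varphi$, with $\varphi\in L^1_{\mathrm{loc}}$ plurisubharmonic. We call it a \emph{psh measure}. The currents $dd^c\varphi=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\varphi$ then glue to a closed positive current in the class~$c_1(K_X)$.

\subsection*{Sobolev spaces}
Fix a number $r$ with $1<r<\frac{2n}{2n-1}$, and denote by $\|\cdot\|_{1,r}$ the norm of the Sobolev space $W^{1,r}$ on~$X$.

\begin{lemma}
\label{lemma:Rellich}
Let $\mathscr F\subset L^1(X)$ be a bounded set. Suppose that for some constant $C$ one has $\left|\int_X v\,\Delta\chi\,dV\right|\le C\sup|\chi|$ for all $v\in\mathscr F$ and all smooth functions~$\chi$. Then $\mathscr F$ is a relatively compact subset of~$W^{1,r}$.
\end{lemma}

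\begin{proof}
The set $(1-\Delta)\mathscr F$ is bounded in the dual of $C^0(X)$. The exponent $r'$ conjugate to $r$ exceeds~$2n$, so the Sobolev embedding $W^{1,r'}\subset C^0(X)$ is compact, and so is its adjoint. Thus $(1-\Delta)\mathscr F$ is relatively compact in~$W^{-1,r}$. By elliptic regularity, $(1-\Delta)^{-1}$ maps $W^{-1,r}$ continuously to~$W^{1,r}$, see~\cite[Chapter~13, \S6]{Taylor}.
\end{proof}

\begin{lemma}[{see \cite[Theorem~1]{Hajlasz}}]
\label{lemma:Hajlasz}
For every $u\in W^{1,r}(X,\RR^N)$ there is a function $h\ge 0$ with $\|h\|_{L^r}\le C\|u\|_{1,r}$, where $C$ does not depend on~$u$, such that
\[
|u(x)-u(y)|\le\dist(x,y)\big(h(x)+h(y)\big)
\]
for all $x$ and $y$ outside a set of measure zero.
\end{lemma}

In Euclidean space $h$ is a multiple of the Hardy--Littlewood maximal function of~$|\nabla u|$. A partition of unity carries the statement over to~$X$.

\section{Contracted divisors}
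\label{section:divisors}

In this section $K_X$ is pseudoeffective, and $T_0$ is a fixed closed positive $(1,1)$-current in~$c_1(K_X)$. Our goal is a rational representation of $\Bim(X)$ whose kernel has bounded degree.

\begin{lemma}
\label{lemma:mult}
Let $D\subset X$ be a prime divisor contracted by some element of $\Bim(X)$. Then there is a constant $c\ge0$ such that
\[
\mult_D T\ge 1-ct
\]
for every $t\ge 0$ and every closed positive $(1,1)$-current $T$ in the class $c_1(K_X)+t\{\omega\}$.
\end{lemma}

\begin{proof}
Let $p,q\colon Y\to X$ resolve a map that contracts~$D$. Let $E_1,\ldots,E_l$ be the $q$-exceptional prime divisors, where $E_1$ is the strict transform of $D$ under~$p$. By~(T3), there is a linear form $\lambda$ on $H^2(Y,\RR)$ that equals $1$ on $\{E_1\}$ and vanishes on the other $\{E_j\}$ and on $q^*H^2(X,\RR)$. Put $c=|\lambda(p^*\{\omega\})|$.

Consider the positive current $S=p^*T+[R_p]$. By~\eqref{eq:ramification}, its class is $q^*c_1(K_X)+\{R_q\}+tp^*\{\omega\}$. Since $R_q\ge E_1$, this gives $\lambda(\{S\})\ge 1-ct$. Now write
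\[
S=q^*q_*S+\sum b_j[E_j].
\]
Then $b_1=\lambda(\{S\})$, and $\mult_{E_1}S\ge b_1$ because $q^*q_*S$ is positive. Finally, $p$ is an isomorphism near a general point of~$E_1$, so that $\mult_DT=\mult_{E_1}S\ge 1-ct$.
\end{proof}

Taking $t=0$, we get $\mult_DT_0\ge 1$ for every such~$D$. Hence the elements of $\Bim(X)$ contract, all together, only finitely many prime divisors. Denote them by $D_1,\ldots,D_s$, where $s\ge 0$, and put
\[
U=X\setminus(D_1\cup\ldots\cup D_s).
\]

\begin{lemma}
\label{lemma:U}
Every $g\in\Bim(X)$ restricts to an isomorphism $U\setminus Z\to U\setminus Z'$, where $Z$ and~$Z'$ are closed analytic subsets of $U$ of codimension at least~$2$.
\end{lemma}

\begin{proof}
Take a resolution $p,q\colon Y\to X$ of $g$, and set
\[
B=\Exc(p)\cup\Exc(q)\cup p^{-1}(X\setminus U)\cup q^{-1}(X\setminus U).
\]
Then $g$ maps $U\setminus p(B)$ isomorphically onto $U\setminus q(B)$. By symmetry, it suffices to show that every prime divisor $P\subset p(B)$ is one of the~$D_i$. The strict transform of $P$ lies in~$B$ and is not $p$-exceptional. So either $P$ is contracted by~$g$, or $P\subset X\setminus U$, or $g$ maps $P$ onto some~$D_j$. In the last case $P$ is contracted by $g'\circ g$, where $g'$ is a map contracting~$D_j$. In each case $P$ is one of the~$D_i$.
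\end{proof}

By Lemma~\ref{lemma:U} and~(T1), each $g$ induces an automorphism of $H^2(U,\QQ)$. It does not change when $Z$ and $Z'$ are enlarged, so we obtain an action of $\Bim(X)$ on $H^2(U,\QQ)$.

\begin{proposition}
\label{proposition:degree}
The degree is bounded on the kernel of the action of $\Bim(X)$ on $H^2(U,\QQ)$.
\end{proposition}

\begin{proof}
Put $k_i=\mult_{D_i}T_0\ge 1$, and choose $c$ so that Lemma~\ref{lemma:mult} holds for all~$D_i$. Let $g$ be an element of the kernel. Then $\{g^*\omega\}$ and $\{\omega\}$ have the same restriction to~$U$, so by~(T2)
\[
\{g^*\omega\}=\{\omega\}+\sum a_i\{D_i\},\qquad a_i\in\RR.
\]
We claim that $a_i\le ck_i$ for all~$i$. This is clear if no $a_i$ is positive. Otherwise, let $t>0$ be the largest number such that $ta_i\le k_i$ for all~$i$; then $ta_j=k_j$ for some~$j$. The current
\[
T=\Big(T_0-\sum k_i[D_i]\Big)+\sum(k_i-ta_i)[D_i]+t\,g^*\omega
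\]
lies in the class $c_1(K_X)+t\{\omega\}$. Each of its three summands is positive and has multiplicity zero along~$D_j$. Lemma~\ref{lemma:mult} gives $ct\ge 1$, so $a_i\le k_i/t\le ck_i$, as claimed. Therefore
\[
\deg g\le\int_X\omega^n+c\sum k_i\int_{D_i}\omega^{n-1}.\qedhere
\]
\end{proof}

\section{Invariant measure}
\label{section:measure}

The construction of this section is known (cf.~\cite{Tsuji}, \cite[\S3.1]{FT}); we include the short proof.

\begin{lemma}
\label{lemma:measure}
If $K_X$ is pseudoeffective, then $\Bim(X)$ preserves a measure $\mu=\rho\,dV$ whose density $\rho$ is bounded and almost everywhere positive.
\end{lemma}

\begin{proof}
Let $\mathscr P$ be the non-empty set of psh measures of total mass~$1$. Where a map $g\in\Bim(X)$ is holomorphic, pulling back by $g$ replaces a local weight $\varphi$ with the plurisubharmonic function $\varphi\circ g+\log|\det dg|^2$. Plurisubharmonic functions extend across analytic subsets of codimension at least~$2$, see~\cite{GR}, and the total mass is unchanged. Thus $\Bim(X)$ permutes~$\mathscr P$.

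The local densities $e^\varphi$ are subharmonic and have integral at most~$1$. By the mean value inequality and compactness of~$X$, the densities of the members of $\mathscr P$ with respect to $dV$ are uniformly bounded. Let $\rho$ be their least upper bound in $L^\infty(X)$. It is positive almost everywhere, since each of the densities is. The measure $\rho\,dV$ is the smallest absolutely continuous measure that dominates every member of~$\mathscr P$, and hence it is invariant.
\end{proof}

\section{Groups of bounded degree}
\label{section:bounded}

In this section $\Gamma\subset\Bim(X)$ is a subgroup on which the degree is bounded, and which preserves a measure $\mu=\rho\,dV$ with $\rho$ bounded and almost everywhere positive. Fix a smooth embedding $f\colon X\to\RR^N$, scaled so that
\begin{equation}
\label{eq:embedding}
\dist(x,y)\le|f(x)-f(y)|\quad\text{for all } x,y\in X.
\end{equation}
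We study $\Gamma$ through the orbit of~$f$.

\begin{lemma}
\label{lemma:compact}
The maps $f\circ g$, $g\in\Gamma$, form a relatively compact subset of $W^{1,r}(X,\RR^N)$.
\end{lemma}

\begin{proof}
Let $u$ be a coordinate of $f$, and choose $A$ with $-A\omega\le dd^cu\le A\omega$. Let $p,q\colon Y\to X$ resolve $g\in\Gamma$, and let $\chi$ be a smooth function on~$X$. Integration by parts on $Y$ gives
\[
\left|\int_X(u\circ g)\,dd^c\chi\wedge\omega^{n-1}\right|
=\left|\int_Y(\chi\circ p)\,q^*dd^cu\wedge p^*\omega^{n-1}\right|
\le A\deg g\cdot\sup|\chi|.
\]
The form $dd^c\chi\wedge\omega^{n-1}$ is a fixed non-zero multiple of $\Delta\chi\,dV$, and $|u\circ g|\le\sup|u|$. So Lemma~\ref{lemma:Rellich} applies.
\end{proof}

Next we show that a map close to the embedding $f$ has no symmetries.

\begin{lemma}
\label{lemma:no-symmetry}
There is $\delta>0$ with the following property. If $F\in W^{1,r}(X,\RR^N)$ satisfies $\|F-f\|_{1,r}<\delta$, and $F\circ g=F$ almost everywhere for some $g\in\Gamma$, then $g=\mathrm{id}$.
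\end{lemma}

\begin{proof}
Suppose that $F\circ g=F$ and $g\neq\mathrm{id}$. Apply Lemma~\ref{lemma:Hajlasz} to $u=F-f$. By~\eqref{eq:embedding}, for almost every $x$ we have
\[
\dist(x,gx)\le|f(x)-f(gx)|=|u(x)-u(gx)|\le\dist(x,gx)\big(h(x)+h(gx)\big).
\]
The fixed points of $g$ lie in a proper analytic subset, so $h+h\circ g\ge 1$ almost everywhere. Since $\mu$ is invariant and has bounded density, integration yields
\[
\mu(X)\le 2\int_X h\,d\mu\le C'\|F-f\|_{1,r},
\]
where $C'$ depends neither on $F$ nor on~$g$. Take $\delta=\mu(X)/C'$.
\end{proof}

\begin{proposition}
\label{proposition:linear}
There is a number $m$ such that every finite subgroup of $\Gamma$ embeds into~$\GL_m(\CC)$.
\end{proposition}

\begin{proof}
The group $\Gamma$ acts unitarily on $H=L^2(X,\mu;\CC^N)$ by composition. By Lemma~\ref{lemma:compact}, every sequence in the orbit of $f$ has a subsequence that converges in $W^{1,r}$ and almost everywhere. By dominated convergence, this subsequence converges in $H$ to the same limit. Thus the orbit of $f$ is relatively compact in~$H$. Moreover, since $\mu$ and $dV$ have the same null sets, a sequence in the orbit that tends to $f$ in $H$ also tends to $f$ in~$W^{1,r}$. So, with $\delta$ as in Lemma~\ref{lemma:no-symmetry}, there is $\varepsilon>0$ such that for $g\in\Gamma$
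\begin{equation}
\label{eq:epsilon}
\|f\circ g-f\|_H<2\varepsilon\quad\Longrightarrow\quad\|f\circ g-f\|_{1,r}<\delta.
\end{equation}

By Lemma~\ref{lemma:PW}, some finite-dimensional $\Gamma$-invariant subspace $L\subset H$ contains a vector $v$ with $\|f-v\|_H<\varepsilon$. Let $G\subset\Gamma$ be a finite subgroup acting trivially on~$L$. Each $g\in G$ fixes~$v$, so $\|f\circ g-f\|_H<2\varepsilon$. By~\eqref{eq:epsilon}, the $G$-invariant map
\[
F=\frac{1}{|G|}\sum_{g\in G}f\circ g
\]
satisfies $\|F-f\|_{1,r}<\delta$. Hence $G$ is trivial by Lemma~\ref{lemma:no-symmetry}. It follows that every finite subgroup of $\Gamma$ acts faithfully on~$L$, and we can take $m=\dim L$.
\end{proof}

\section{Proof of the main theorem}
\label{section:proof}

It remains to combine the three preceding sections.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $\Gamma$ be the kernel of the action of $\Bim(X)$ on the finite-dimensional space $H^2(U,\QQ)$. By Proposition~\ref{proposition:degree} and Lemma~\ref{lemma:measure}, it satisfies the assumptions of Section~\ref{section:bounded}. By Proposition~\ref{proposition:linear} and Theorem~\ref{theorem:JM}, there are integers $M$ and $J$ such that, for every finite subgroup $G\subset\Bim(X)$, the group $G\cap\Gamma$ has index at most $M$ in $G$ and contains an abelian subgroup of index at most~$J$. The intersection of the conjugates of this abelian subgroup in $G$ is a normal abelian subgroup of index at most~$(MJ)!$.
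\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:PS}]
Let $X$ be any compact K\"ahler variety with $\kod(X)\ge0$. A resolution of singularities that is projective over $X$ is a compact K\"ahler manifold~\cite[II.1.3.1]{Varouchas}, with the same Kodaira dimension and the same group of bimeromorphic selfmaps. So we may assume that $X$ is smooth. Take a non-zero section of $K_X^{\otimes k}$ for some $k\ge 1$, written locally as $\sigma\,(dz_1\wedge\ldots\wedge dz_n)^{\otimes k}$. The densities $|\sigma|^{2/k}$ define a psh measure. Thus $K_X$ is pseudoeffective, and Theorem~\ref{theorem:main} applies.
\end{proof}

\end{document}
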